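# Backward doubly stochastic differential equations without the contraction condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of backward doubly stochastic differential equations (BDSDEs) rests on the assumption that the coefficient $g$ of the backward integral is a strict contraction in $z$. For scalar equations whose generator does not depend on $z$, we show that this is needed only at infinity. In all dimensions and for every square integrable terminal value, a solution exists if $g$ is Lipschitz in $y$ and is a bounded continuous perturbation of a contraction in $z$. We also give a necessary and sufficient condition for uniqueness. When it fails, there is a continuum of solutions. When it holds and $g=g(z)$, the implicit Euler scheme converges.

## 1. Introduction

Fix $T>0$ and independent Brownian motions $W$ and $B$ of dimensions $d$ and $l$. For $a,b\in[0,T]$, let $\mathcal F_{a,b}$ be the completed $\sigma$-field generated by $\{W_r,\,r\le a\}$ and $\{B_T-B_r,\,r\ge b\}$, and put $\mathcal F_t=\mathcal F_{t,t}$. We study the scalar BDSDE
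$$
Y_t=\xi+\int_t^Tf(r,Y_r)\,dr+\int_t^Tg(r,Y_r,Z_r)\,d\overleftarrow B_r-\int_t^TZ_r\,dW_r,\qquad 0\le t\le T,\tag{1.1}
$$
with a general terminal value and random coefficients. Pardoux and Peng [17] introduced such equations to represent quasilinear stochastic partial differential equations (SPDEs). They proved existence and uniqueness under the condition
$$
|g(t,y,z)-g(t,y,z')|^2\le\alpha|z-z'|^2,\qquad\alpha<1,\tag{1.2}
$$
which expresses the parabolicity of the associated SPDE.

The hypotheses on the generator have since been weakened considerably; see [12, 8] and the recent paper [4]. Xiong [18] treated uniqueness for coefficients that are Hölder continuous in $y$. On the numerical side, Bachouch, Ben Lasmar, Matoussi and Mnif [1] analyzed an implicit scheme for Markovian equations under (1.2). Hu, Nualart and Song [7] obtained its $L^p$ rate for general terminal values when $g=g(y)$. As far as we know, all existence theorems for BDSDEs with a general $z$-dependent $g$ assume (1.2). The borderline of degenerate parabolicity has been studied for linear SPDEs and through pathwise viscosity solutions [13].

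We replace (1.2) by continuity and the inequality
$$
|g(t,y,z)-g(t,y,z')|^2\le\alpha|z-z'|^2+L^2,\qquad\alpha<1,\tag{1.3}
$$
which holds, for instance, for every bounded $g$. We prove that (1.1) still has a solution adapted to the given Brownian motions (Theorem 3.1), and we determine exactly when it is unique (Theorem 3.2). Unlike in [17], the generator is not allowed to depend on $z$. Theorem 3.2 is false without this restriction, and we do not know whether Theorem 3.1 needs it.

Under (1.3) there is no contraction mapping, comparison principle or compactness to rely on. We use convex integration in its Baire category form [3, 10], with iterated laminates as in [15]. Such constructions are known for deterministic forward-backward diffusions, beginning with Höllig [6]; see Kim and Yan [9] for several space dimensions. They have also produced probabilistically strong solutions of stochastic fluid equations [5].

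Two new ingredients are needed here. The first is an extension theorem of Kirszbraun type [11], which finds nonexpansive maps inside a lamination hull of the graph of $g$. These maps can be chosen $\frac12$-Hölder in $y$, which is the regularity required by the Yamada–Watanabe argument [19, 18]. The second is a construction of adapted oscillations, in which the surplus variance created by the backward integral is removed through rare events of $W$.

Section 2 contains preliminaries. The results are stated in Section 3 and proved in Sections 4 to 8.

## 2. Notation and preliminaries

### 2.1. Backward and forward Itô integrals

Put $\mathcal G_t=\mathcal F_{t,0}$ and $\mathbf m=dt\times\mathbb P$. Let $\mathcal P$ be the $\mathbf m$-completed $\sigma$-field of jointly measurable sets whose $t$-sections belong to $\mathcal F_t$ for almost all $t$. We write $H^2=L^2(\mathcal P,\mathbf m)$, with norm $\|\cdot\|$, whatever the target space. The space $S^2$ consists of the continuous processes $Y$ with $Y_t$ $\mathcal F_t$-measurable and $\mathbb E\sup_t|Y_t|^2<\infty$. Solutions of (1.1) are always taken in $S^2\times H^2$.

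We call $Y\in S^2$ an *Itô process* with drift $F\in H^2$ and integrand $p=(Z,V)\in H^2$ if
$$
Y_t=Y_T+\int_t^TF_r\,dr+\int_t^TV_r\,d\overleftarrow B_r-\int_t^TZ_r\,dW_r .
$$
By [17, Proposition 1.2], any $Y_T\in L^2(\mathcal F_T)$ and $F,V\in H^2$ determine a unique pair $(Y,Z)\in S^2\times H^2$, through a bounded linear map. If $Y_T=0$ and $V=0$, then
$$
\mathbb EY_t^2+\mathbb E\int_t^T|Z_r|^2dr=\mathbb E\Big|\int_t^TF_r\,dr\Big|^2.\tag{2.1}
$$
Let $\phi\in C^2$ with $\phi''$ bounded. By Itô's formula [17, Lemma 1.3], $\phi(Y)$ has a decomposition of the same form, with integrand $\phi'(Y)p$ and drift $\phi'(Y)F+\frac12\phi''(Y)(|V|^2-|Z|^2)$. In particular,
$$
\mathbb E\phi(Y_t)=\mathbb E\phi(Y_T)+\mathbb E\int_t^T\Big[\phi'(Y_r)F_r+\tfrac12\phi''(Y_r)\big(|V_r|^2-|Z_r|^2\big)\Big]dr.\tag{2.2}
$$

An *elementary process* is a finite sum of processes $u(t)\eta$, where $u\in C_c^1((a,b))$ and $\eta$ is bounded and $\mathcal F_{a,b}$-measurable. These processes are dense in $H^2$. Indeed, if $\chi$ is orthogonal to them, then for almost every $t$ the variable $\chi_t$ is orthogonal to $L^2(\mathcal F_{a,b})$ for all rational $a<t<b$, and these $\sigma$-fields generate $\mathcal F_t$.

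An Itô process and its drift determine its integrand. To see this, let $Y=0$ and $F=0$. Multiply $\int_a^bZ\,dW=\int_a^bV\,d\overleftarrow B$ by $\eta(W_b-W_a)$ and take expectations. This gives $\mathbb E\,\eta\int_a^bZ_r\,dr=0$. Hence $Z=0$, and then $V=0$.

We use the following measurable selection theorem [2, Theorem III.22]. A multifunction from $[0,T]\times\Omega$ into a Polish space, with nonempty values and $\mathcal P\otimes\text{Borel}$ graph, has a sequence of $\mathcal P$-measurable selections that is dense in each of its values.

### 2.2. The quadratic form of Itô's formula

For $p=(z,v)$ and $p'=(z',v')$ in $\mathbb R^d\times\mathbb R^l$, set
$$
Q(p,p')=z\cdot z'-v\cdot v',\qquad Q(p)=Q(p,p).
$$
A vector $p$ is *timelike* if $Q(p)<0$, and a segment $[p,p']$ is timelike if $p-p'$ is. A set is *stable* if it contains every timelike segment whose endpoints it contains. The closure of a stable set $S$ is stable, and the fibers $S(z)=\{v:(z,v)\in S\}$ are convex. The function $p\mapsto-Q(p-m)$ is convex on timelike lines.

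We write $\operatorname{hull}S$ for the smallest stable set containing $S$. Each of its points is obtained from finitely many points of $S$ by passing finitely many times to a point of a timelike segment. The least depth of such a construction is the *order* of the point.

A set $M$ is *monotone* if $Q(m-m')\ge0$ for all $m,m'\in M$. By Kirszbraun's theorem, the maximal monotone sets are the graphs of the $1$-Lipschitz maps $\mathbb R^d\to\mathbb R^l$. We call them *complete graphs*.

Stability and maximal monotonicity are preserved by translations and by linear isometries of $Q$. Such an isometry can map any negative definite subspace into $\{0\}\times\mathbb R^l$. Consequently, a complete graph meets every translate of every $l$-dimensional negative definite subspace.

## 3. Main results

### 3.1. Existence and uniqueness

**Assumption (A).** We have $\xi\in L^2(\mathcal F_T)$, and $f(\cdot,y),g(\cdot,y,z)\in H^2$ for all $y,z$. There are constants $L>0$ and $\alpha\in(0,1)$ such that, for all $(t,\omega)$:

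(i) $|f(t,y)-f(t,y')|+|g(t,y,z)-g(t,y',z)|\le L|y-y'|$;

(ii) $g$ is continuous in $z$ and satisfies (1.3).

**Theorem 3.1.** *Under Assumption (A), Equation (1.1) has a solution.*

**Theorem 3.2.** *Let Assumption (A) hold, and let $(Y,Z)$ be a solution of (1.1). It is the only solution if and only if, $\mathbf m$-a.e.,*
$$
|g(t,Y_t,z)-g(t,Y_t,Z_t)|\le|z-Z_t|\quad\text{for all }z\in\mathbb R^d.\tag{3.1}
$$
*Otherwise, the set of solutions has the cardinality of the continuum.*

**Corollary 3.3.** *Let Assumption (A) hold. If $g$ is $1$-Lipschitz in $z$, the solution is unique. If $f=0$ and $g=g(z)$ is deterministic and not $1$-Lipschitz, there is a continuum of solutions for some $\xi=z_0\cdot W_T$.*

The second assertion follows by testing (3.1) on the solution $Y_t=z_0\cdot W_t+g(z_0)\cdot(B_T-B_t)$. For example, the data $\xi=0$, $f=0$, $g(z)=2\sin z$ admit a continuum of solutions.

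**Remark 3.4.** Let $d=l=1$ and $X_t=W_t+B_T-B_t$. If $u$ is Lipschitz, then $u(t,X_t)$ is an Itô process with drift $-\partial_tu$ and $Z=V=\partial_xu$. This follows from Itô's formula by mollification, since $X_t\sim N(0,T)$.

(a) Theorem 3.1 fails for $\alpha=1$. Take $f=0$, $g(z)=z$ and $\xi=\operatorname{sgn}W_T$. By (2.2), a solution would satisfy $\mathbb E|Y_t-u(X_t)|^2=\mathbb E|\xi-u(W_T)|^2$ for every Lipschitz $u=u(x)$. Hence $Y_t=\operatorname{sgn}X_t$, which has no continuous version.

(b) Theorem 3.2 fails for generators depending on $z$. Take $\xi=0$, $f=|z|$ and $g(z)=(-1)\vee z\wedge1$. Both $Y=0$ and $Y_t=(T-t-|X_t|)^+$ are solutions.

The proofs of Theorems 3.1 and 3.2 rest on the next three theorems.

### 3.2. BDSDEs with nonexpansive coefficients

A coefficient $h(t,y,z)$, $\mathcal P$-measurable in $(t,\omega)$, is *admissible* if, for some $\Lambda>0$, $\beta<1$ and $\kappa\in H^2$,
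$$
|h(t,y,z)-h(t,y',z')|^2\le|z-z'|^2+\Lambda\big(|y-y'|+|y-y'|^2\big)\tag{3.2}
$$
and $|h(t,y,z)|^2\le\beta|z|^2+\Lambda y^2+\kappa_t^2$.

Let $(h^n)$ be admissible with common $\Lambda,\beta,\kappa$. Itô processes $Y^n$ with drifts $F^n$ and integrands $p^n=(Z^n,V^n)$ are *approximate solutions for $(h^n)$* if $Y^n_T=\xi$ and
$$
\|F^n-f(\cdot,Y^n)\|+\|V^n-h^n(\cdot,Y^n,Z^n)\|\to0 .
$$

**Theorem 3.5.** *Let $\xi$ and $f$ be as in Assumption (A).*

*(a) Approximate solutions and their integrands are bounded in $H^2$. If $Y^n$ and $\hat Y^n$ are approximate solutions for the same $(h^n)$, then $\sup_t\mathbb E|Y_t^n-\hat Y_t^n|\to0$, and $Q(p^n-\hat p^n)\to0$ in measure.*

*(b) If $g$ is replaced by an admissible $h$, Equation (1.1) has a unique solution.*

### 3.3. Nonexpansive selections

In this subsection $(t,\omega)$ is fixed and omitted. Let $\Gamma_y$ be the graph of $g(y,\cdot)$, let $K_y=\operatorname{hull}\Gamma_y$, and let $\overline K_y$ be its closure. Given $\Lambda$, let $\mathfrak S$ be the set of maps $h(y,z)$ that satisfy (3.2) and $h(y,z)\in\overline K_y(z)$ for all $y,z$. We say that $h$ *pins* the point $(z_0,v_0)$ at $y$ if
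$$
h(y,z_0)=v_0\quad\text{and}\quad|h(y,z)-v_0|<|z-z_0|\ \text{ for all }z\ne z_0 .
$$

**Theorem 3.6.** *Let $g$ satisfy (i) and (ii). For a suitable $\Lambda=\Lambda(\alpha,L)$, the following hold.*

*(a) Any two points of $\overline K_y$ satisfy $|v-v'|^2\le\alpha|z-z'|^2+L^2$. The fiber $\overline K_y(z)$ is the closure of $K_y(z)$, and it is $1$-Lipschitz in $z$ for the Hausdorff distance.*

*(b) The set $\{(y,p):p\in\overline K_y\}$ is closed, and $\overline K_y(z)=\{h(y,z):h\in\mathfrak S\}$.*

*(c) Let $p\in K_y\setminus\Gamma_y$ and $\varepsilon>0$. Then $p\in\operatorname{hull}\{q_1,\dots,q_N\}$, where each $q_j$ is within $\varepsilon$ of $\Gamma_y$ and is pinned at $y$ by some element of $\mathfrak S$.*

In particular, $\mathfrak S$ is a nonempty compact convex subset of $C(\mathbb R^{1+d};\mathbb R^l)$, and $|h-g|\le L$ for all $h\in\mathfrak S$.

### 3.4. Oscillating perturbations

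Fix a coefficient $\gamma(t,z)$ that is $\mathcal P$-measurable in $(t,\omega)$, is $1$-Lipschitz in $z$, and satisfies $|\gamma(t,z)|^2\le\alpha|z|^2$. An $\mathbb R^{d+l}$-valued process $w\in H^2$ is *$\varepsilon$-attainable* if there are $J\in H^2$ and an Itô process $U$, with $U_T=0$, zero drift and integrand $p^U$, such that
$$
\|U\|+\big\|p^U-w-(J,\gamma(\cdot,J))\big\|+\mathbf m\{J\ne0\}<\varepsilon.\tag{3.3}
$$
The process $J$ has small support, but its norm need not be small.

**Theorem 3.7.** *Let $A\in\mathcal P$, and let $w_1,\dots,w_N$ be bounded $\mathcal P$-measurable processes on $A$ with $0\in\operatorname{hull}\{w_1,\dots,w_N\}$ at every point of $A$. For each $\varepsilon>0$ there is a partition of $A$ into sets $A_j\in\mathcal P$ such that $\sum_jw_j1_{A_j}$ is $\varepsilon$-attainable.*

### 3.5. The implicit numerical scheme

Let $g=g(z)$ be deterministic. Let $\pi$ be the partition $t_i=i\Delta$, where $\Delta=T/n<1/L$, and let $\xi^\pi\in L^2(\mathcal F_T)$. The scheme of [1] starts from $Y_n^\pi=\xi^\pi$ and $Z_n^\pi=0$. With $\Xi_i=Y^\pi_{i+1}+g(Z_{i+1}^\pi)\cdot(B_{t_{i+1}}-B_{t_i})$, it sets
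$$
Z_i^\pi=\frac1\Delta\mathbb E\big(\Xi_i(W_{t_{i+1}}-W_{t_i})\,\big|\,\mathcal F_{t_i}\big),\qquad Y_i^\pi=\mathbb E(\Xi_i\,|\,\mathcal F_{t_i})+f(t_i,Y_i^\pi)\Delta .
$$
For a solution $(Y,Z)$, put $\bar Z_i=\Delta^{-1}\mathbb E\big(\int_{t_i}^{t_{i+1}}Z_r\,dr\,|\,\mathcal F_{t_i}\big)$, $\bar Z_n=0$, and
$$
e(\pi)=\sum_{i=0}^{n-1}e_i,\qquad e_i=\mathbb E\int_{t_i}^{t_{i+1}}|Z_r-\bar Z_{i+1}|^2dr .
$$

**Theorem 3.8.** *Let Assumption (A) hold with $g=g(z)$ deterministic. Suppose that $f(t,y)$ is $\mathcal F_t$-measurable for every $t$, and that $|f(t,y)-f(s,y)|\le L|t-s|^{1/2}$. If the solution of (1.1) is unique, then for small $\Delta$,*
$$
\max_i\mathbb E|Y_{t_i}-Y_i^\pi|^2\le C\big(\mathbb E|\xi-\xi^\pi|^2+\Delta+e(\pi)^{1/2}\big),
$$
*where $C$ does not depend on $\pi$. Moreover, $e(\pi)\to0$ as $\Delta\to0$.*

## 4. Proof of Theorem 3.5

*Part (a).* The bounds follow from (2.2) with $\phi(y)=y^2$, the inequality $\beta<1$ and Gronwall's lemma. Write $\delta Y=Y^n-\hat Y^n$, and similarly for the other processes. By (3.2) and these bounds, there are nonnegative $r_n\to0$ in $L^1(\mathbf m)$ such that
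$$
|\delta F|\le L|\delta Y|+r_n,\qquad-Q(\delta p)\le\Lambda\big(|\delta Y|+|\delta Y|^2\big)+r_n.\tag{4.1}
$$
For $0<\varepsilon<1$, take a Yamada–Watanabe function. This is a convex $\phi\in C^2$ with $\phi(0)=0$, $\phi(y)\ge|y|-\varepsilon$, $|\phi'|\le1$ and $|y|\phi''(y)\le\varepsilon1_{\{|y|\le\varepsilon\}}$. Then (2.2) gives, uniformly in $t$,
$$
\mathbb E|\delta Y_t|\le(1+\Lambda T)\varepsilon+L\int_t^T\mathbb E|\delta Y_r|\,dr+o(1).
$$
Hence $\sup_t\mathbb E|\delta Y_t|\to0$.

Now take $\phi(y)=\sqrt{1+y^2}-1$ in (2.2). We obtain
$$
\int\phi''(\delta Y)\,Q(\delta p)\,d\mathbf m\to0.\tag{4.2}
$$
By (4.1), the negative part of the integrand is at most $2\Lambda|\delta Y|+r_n$. The integrand therefore tends to $0$ in $L^1(\mathbf m)$. Since $\phi''(\delta Y)\to1$ in measure, part (a) follows.

*Part (b).* Uniqueness follows from (a). For existence, let $h^n$ be $1-1/n$ times a mollification of $h$ in $y$ at scale $1/n$. These coefficients are admissible with common constants, and $|h^n-h|\le|h|/n+Cn^{-1/2}$. Each is Lipschitz in $y$ and a strict contraction in $z$, so [17, Theorem 1.1] provides solutions $Y^n$, with integrands $p^n$.

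By (a), these are bounded in $H^2$, so they are also approximate solutions for the constant sequence $h$. Applying (a) to pairs of subsequences, we see that $Y^n_t$ converges in $L^1(\Omega)$, uniformly in $t$. Along a subsequence, $p^n\rightharpoonup p=(Z,V)$ in $H^2$. The linear solution map is weakly continuous, so the limit $Y$ is the Itô process with terminal value $\xi$, drift $f(\cdot,Y)$ and integrand $p$.

We identify $V$ by Minty's argument [14]. Put $m=(Z,h(\cdot,Y,Z))$ and $\theta_n=\phi''(Y^n-Y)$, with $\phi$ as in (4.2). Formula (2.2) gives $\int\theta_nQ(p^n-p)\,d\mathbf m\to0$, and (3.2) gives $\liminf\int\theta_nQ(p^n-m)\,d\mathbf m\ge0$. Moreover, $\theta_n(p-m)\to p-m$ in $H^2$, and
$$
Q(p^n-m)=Q(p^n-p)+2Q(p^n-p,p-m)+Q(p-m).
$$
It follows that $0\le\int Q(p-m)\,d\mathbf m=-\|V-h(\cdot,Y,Z)\|^2$. $\square$

Part (b) also holds on $[0,b]$ with a terminal value $\zeta\in L^2(\mathcal F_b)$. Indeed, write $\zeta=\mathbb E(\zeta|\mathcal F_T)+\int_b^TV\,d\overleftarrow B$, and take $f=0$ and $h=V_t$ on $(b,T]$.

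## 5. Proof of Theorem 3.6

*Proof of part (a).* For fixed $(z',v')$, the function $|v-v'|^2-\alpha|z-z'|^2$ is convex on timelike lines, so its sublevel sets are stable. Applying this to each of the two points in turn extends (1.3) from $\Gamma_y$ to $\overline K_y$.

Let $(z,v)\in K_y$, $z'\ne z$ and $\theta>1$. Suppose that $|g(y,z')-v|>\theta|z'-z|$. By continuity and the inequality just proved, the ray from $z$ through $z'$ contains a point $z''$ beyond $z'$ with $|g(y,z'')-v|=\theta|z''-z|$. The segment from $(z,v)$ to $(z'',g(y,z''))$ is timelike and passes over $z'$. Thus, in all cases, $K_y(z')$ contains a point within $\theta|z'-z|$ of $v$.

The closures of the fibers therefore depend on $z$ in a $1$-Lipschitz way. Their union over $z$ is then closed, so it equals $\overline K_y$. $\square$

A *selection* of $\overline K=\overline K_y$ is a complete graph contained in $\overline K$. We identify it with the corresponding map. Put
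$$
D(M,M')=\sup\{-Q(m-m'):m\in M,\ m'\in M'\}.
$$
A point $m$ is *$r$-close* to $\overline K$ if $D(\{m\},M)\le r$ for some selection $M$.

**Lemma 5.1.** *Let $r\ge0$. Let $M_0,M_1$ be monotone sets of points that are $r$-close to $\overline K$, and let $N\subset\overline K$ be finite and monotone. Any of these sets may be empty. Suppose that*
$$
D(M_0,M_1)\le4r,\qquad D(N,M_0\cup M_1)\le2r .
$$
*Then there is a selection $M\supset N$ with $D(M,M_0\cup M_1)\le2r$. In particular, every finite monotone subset of $\overline K$ lies in a selection.*

*Proof.* It suffices to show that a point over any given $z$ can be added to $N$ without violating the hypotheses. We then run through a countable dense set of $z$ and take the closure. Since the fibers are compact, we may assume that $M_0$ and $M_1$ are finite.

List the points of $M_0$, $M_1$ and $N$ as $m_j$; we may assume that the list is nonempty. Put $\rho_j=2r$ for the points of $M_0$ and $M_1$, and $\rho_j=0$ for those of $N$. Define
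$$
\phi_j(p)=-Q(p-m_j)-\rho_j,\qquad c(z)=\min_{v\in\overline K(z)}\max_j\phi_j(z,v).
$$
We must show that $c\le0$. By strict convexity in $v$, the minimum is attained at a unique point $p(z)\in\overline K$. By part (a), $p(z)$ and $c(z)$ are continuous, and $c(z)\to-\infty$ as $|z|\to\infty$.

Let $z^*$ maximize $c$, and suppose that $c^*=c(z^*)>0$. Put $p=p(z^*)$ and $a_j=m_j-p$. Let $\mathcal J=\{j:\phi_j(p)=c^*\}$, so that $-Q(a_j)=c^*+\rho_j$ for $j\in\mathcal J$. Let $\mathcal C$ be the convex cone generated by $0$ and the timelike vectors $q-p$ with $q\in\overline K$.

*Step 1: no $\lambda\in\mathcal C$ satisfies $Q(a_j,\lambda)<0$ for all $j\in\mathcal J$.* Suppose that $\lambda=\sum_ib_i(q_i-p)$ does, where $b_i>0$ and the $q_i-p$ are generators of $\mathcal C$. Let $\Phi_s$ be the composition of the homotheties $x\mapsto x+sb_i(q_i-x)$. By stability, for small $s>0$ it maps a fixed neighborhood of $p$ in $\overline K$ into $\overline K$.

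Since $\Phi_s$ is a homothety close to the identity, there are $z_s\to z^*$ such that $\Phi_s(p(z_s))$ lies over $z^*$. Also $\Phi_s(p(z_s))=p(z_s)+s\lambda+o(s)$. For $j\in\mathcal J$ and small $s$, it follows that
$$
\phi_j\big(\Phi_s(p(z_s))\big)\le c(z_s)+2sQ(a_j,\lambda)+o(s)<c^* .
$$
For the other $j$, this value is below $c^*$ by continuity. This contradicts the definition of $c(z^*)$.

By separation of convex sets in $\mathbb R^{\mathcal J}$, there are therefore probability weights $(\mu_j)_{j\in\mathcal J}$ such that $u=\sum_j\mu_ja_j$ satisfies
$$
Q(u,\lambda)\ge0\quad\text{for all }\lambda\in\mathcal C.\tag{5.1}
$$

*Step 2: a lower bound for $-Q(u)$.* Let $\nu_0$ and $\nu_1$ be the total weights of $M_0$ and $M_1$, and let $\nu=\nu_0+\nu_1$. Then
$$
\begin{aligned}
-Q(u)&=-\sum_j\mu_jQ(a_j)+\frac12\sum_{i,j}\mu_i\mu_jQ(m_i-m_j)\\
&\ge c^*+2r\nu-4r\nu_0\nu_1-2r\nu(1-\nu)=c^*+2r(\nu_0^2+\nu_1^2)>r\nu^2 .
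\end{aligned}\tag{5.2}
$$

*Step 3: the opposite bound.* Write $\langle x\rangle=\sqrt{-Q(x)}$ when $Q(x)\le0$. If $j\in\mathcal J$ labels a point of $N$, then $a_j\in\mathcal C$, so $-Q(u,a_j)\le0$. For the other $j\in\mathcal J$ we claim that
$$
-Q(u,a_j)\le\sqrt r\,\langle u\rangle.\tag{5.3}
$$
Summing with the weights $\mu_j$ then gives $\langle u\rangle\le\nu\sqrt r$, which contradicts (5.2).

To prove (5.3), put $a=a_j$, so that $\langle a\rangle>\sqrt r$. Write $u=ba+u'$ with $Q(a,u')=0$. Since $-Q(u,a)=b\langle a\rangle^2$, we may assume that $b>0$.

Let $E\ni a$ be an $l$-dimensional negative definite subspace, and let a subscript $E$ denote the $Q$-orthogonal projection onto it. Since $m_j$ is $r$-close, there is $e\in E$ with $m_j+e\in\overline K$ and $\langle e\rangle\le\sqrt r$. The vector $a+e\in E$ is nonzero, hence timelike, so it lies in $\mathcal C$. By (5.1) and the Cauchy–Schwarz inequality in $E$,
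$$
b\langle a\rangle^2\le\sqrt r\,\langle u_E\rangle=\sqrt r\,\big(b^2\langle a\rangle^2+\langle u'_E\rangle^2\big)^{1/2}.\tag{5.4}
$$
If $u'=0$ or $Q(u')<0$, choose $E$ containing $u'$. Then $u_E=u$, and (5.4) is (5.3).

In the remaining cases, $\langle u'_E\rangle$ can be made arbitrarily small. If $Q(u')>0$, take $E$ orthogonal to $u'$. If $Q(u')=0$ and $u'\ne0$, then for every $\varepsilon>0$ we can write $u'=\varepsilon(e_++e_-)$, where $a,e_+,e_-$ are $Q$-orthogonal and $Q(e_\pm)=\pm1$. Take $E$ containing $e_-$ and orthogonal to $e_+$. In both cases (5.4) yields $\langle a\rangle\le\sqrt r$, so these cases do not occur. $\square$

**Lemma 5.2.** *There is $C_0=C_0(\alpha,L)$ such that, for $|y-y'|\le1$, every point of $\overline K_{y'}$ is $C_0|y-y'|$-close to $\overline K_y$.*

*Proof.* The set of points $r$-close to $\overline K_y$ is closed, because the selections form a compact set of maps.

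It is also stable. Given two $r$-close points with timelike difference, apply an isometry of $Q$ that brings them to the form $(z_0,v_1)$ and $(z_0,v_2)$. There are then selections $h_1,h_2$ of the transformed set with $|h_i(z)-v_i|^2\le|z-z_0|^2+r$ for all $z$. The transformed set is stable, so its fibers are convex. Hence a convex combination of $h_1$ and $h_2$ is a selection, and it satisfies the same inequality for the corresponding combination of $v_1$ and $v_2$.

It therefore suffices to treat a point $m=(z_0,g(y',z_0))$ of $\Gamma_{y'}$. Let $h$ be a selection of $\overline K_y$ through $(z_0,g(y,z_0))$. With $s=|z-z_0|$ and $\varepsilon=L|y-y'|\le L$, we have
$$
|h(z)-g(y',z_0)|\le\min\{s,\sqrt\alpha\,s+L\}+\varepsilon .
$$
Thus $|h(z)-g(y',z_0)|^2-s^2$ is at most $2s\varepsilon+\varepsilon^2$, and it is nonpositive when $s\ge2L/(1-\sqrt\alpha)$. $\square$

**Lemma 5.3.** *For a suitable $\Lambda=\Lambda(\alpha,L)$, every selection of $\overline K_{y_0}$ equals $h(y_0,\cdot)$ for some $h\in\mathfrak S$.*

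*Proof.* On complete graphs, $\sqrt D$ satisfies the triangle inequality. Indeed, let $D(h,h')<a^2$ and $D(h',h'')<b^2$. Given $z$ and $z''$, let $z'$ divide $[z,z'']$ in the ratio $a:b$. Then
$$
|h(z)-h''(z'')|\le\sqrt{|z-z'|^2+a^2}+\sqrt{|z'-z''|^2+b^2}=\sqrt{|z-z''|^2+(a+b)^2}.
$$

We may take $y_0=0$. Starting from the given selection $M^0$, apply Lemmas 5.1 and 5.2 with $r=C_0$ and $M_1=\emptyset$. This produces selections $M^y$ of $\overline K_y$, for $y\in\mathbb Z$, with $D(M^y,M^{y+1})\le2C_0$.

Suppose that $M^{y-\delta}$ and $M^{y+\delta}$ have been chosen with $D(M^{y-\delta},M^{y+\delta})\le4C_0\delta$. The same lemmas, with $r=C_0\delta$, give $M^y$ with $D(M^y,M^{y\pm\delta})\le2C_0\delta$. This defines $M^y$ for all dyadic $y$. The usual dyadic chaining gives
$$
D(M^y,M^{y'})^{1/2}\le C\big(|y-y'|^{1/2}+|y-y'|\big),
$$
which implies (3.2). Extend $h$ to all $y$ by continuity.

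By Lemma 5.2, the Hausdorff distance between $\overline K_y(z)$ and $\overline K_{y'}(z)$ is at most $(C_0|y-y'|)^{1/2}$ when $|y-y'|\le1$. Together with part (a), this shows that $\{(y,p):p\in\overline K_y\}$ is closed. Hence $h\in\mathfrak S$. $\square$

Lemmas 5.1 and 5.3, with the closedness just shown, prove part (b).

**Lemma 5.4.** *Every interior point $q$ of a timelike segment in $\overline K_y$ is pinned at $y$ by some $h\in\mathfrak S$.*

*Proof.* By Lemma 5.3, it suffices to find a selection $M\ni q$ with $Q(m-q)>0$ for all $m\in M\setminus\{q\}$. After a translation and an isometry of $Q$, we may assume that $q=0$ and that $(0,\pm\tau)\in\overline K$, with $\tau\ne0$. We use only three properties of the transformed set: it is closed and stable, its finite monotone subsets lie in selections, and, by part (a), it contains no half-line with a direction $\lambda$ such that $Q(\lambda)=0$.

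Let $(h_k)_{k\ge1}$ be dense among the selections through $0$, and put $h=\sum_k2^{-k}h_k$. Suppose that $h(s_0e)=s_0w$ for some $s_0>0$ and unit vectors $e,w$. By strict convexity of the Euclidean ball, every selection through $0$ takes this value at $s_0e$. Being $1$-Lipschitz, it then takes the value $sw$ at $se$ for $0\le s\le s_0$. Consequently,
$$
\overline K\text{ contains no point }(se,v)\text{ with }0<s\le s_0\text{ and }|v|<s.\tag{5.5}
$$

Let $h_\pm$ be selections through $(0,\pm\tau)$. Their mean passes through $0$, so strict convexity gives $h_\pm(se)=\pm\tau+sw$ for $0\le s\le s_0$. Replacing $\tau$ by $-\tau$ if necessary, assume that $w\cdot\tau\ge0$.

There is a largest $s_1$ with $h_+(s_1e)=\tau+s_1w$, since otherwise $\overline K$ would contain a half-line with direction $(e,w)$. For $s$ slightly larger than $s_1$, put $b=h_+(se)-\tau$. Then $|b|<s$, because equality would make $h_+$ affine on $[0,se]$. Also $|b+\tau|>s$, because $|s_1w+\tau|>s_1$.

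The point $x=(se,b+\tau)\in\overline K$ is therefore timelike, so $\varepsilon x\in\overline K$ for $0<\varepsilon<1$. For small $\varepsilon$, the segment from $\varepsilon x$ to $(0,-\tau)$ is timelike. It contains $\frac\varepsilon{1+\varepsilon}(se,b)$, which contradicts (5.5). $\square$

*Proof of part (c).* We argue by induction on the order of $p$. The point $p$ is interior to a timelike segment whose endpoints have lower order. If an endpoint lies in $\Gamma_y$, replace it by a nearby interior point of the segment and use Lemma 5.4. If it does not, apply the induction hypothesis to it. $\square$

## 6. Proof of Theorem 3.7

We begin with a nonlinear version of Nelson's hypercontractive inequality. The proof is in the spirit of Neveu's [16].

**Lemma 6.1.** *Let $R$ be an Itô process on $[a,b]$ with zero drift and $|V|^2\le\alpha|Z|^2$. Suppose that $R_b=\eta\theta$, where $\eta$ is bounded and $\mathcal F_{a,b}$-measurable, and $\theta$ is a bounded function of $W_b-W_a$. Then*
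$$
|R_t|\le\|\eta\theta\|_\infty,\qquad\mathbb ER_a^2\le\|\eta\|_\infty^2\,\|\theta\|_{L^{1+\alpha}}^2 .
$$

*Proof.* The first bound follows from (2.2) with a convex $\phi\ge0$ that vanishes exactly on $\{|y|\le\|\eta\theta\|_\infty\}$.

Next, let $q=1+\alpha$ and $\phi(y)=(y^2+\varepsilon)^{q/2}$. A direct computation gives $\alpha(\phi')^2\le q\phi\phi''$. Put
$$
N_t=\mathbb E(\phi(R_t)\,|\,\mathcal G_a),\qquad\Theta_t=\mathbb E(\phi''(R_t)|Z_t|^2\,|\,\mathcal G_a).
$$
Conditioning Itô's formula on $\mathcal G_a$ removes the $dW$ integral. Thus, as $t$ decreases, $N$ is a continuous semimartingale for the filtration $\mathcal F_{a,t}$. Its drift is at most $-\frac{1-\alpha}2\Theta$. By the Cauchy–Schwarz inequality, its quadratic variation has density
$$
|\mathbb E(\phi'(R)V\,|\,\mathcal G_a)|^2\le qN\Theta .
$$
The drift of $N^{2/q}$ is therefore at most $\frac1qN^{2/q-1}\Theta\,[-(1-\alpha)+(2-q)]=0$. Since $N$ is bounded,
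$$
\mathbb ER_a^2\le\mathbb EN_a^{2/q}\le\mathbb EN_b^{2/q}.
$$
Letting $\varepsilon\to0$ completes the proof. $\square$

**Lemma 6.2.** *Let $\lambda=(\zeta,\tau)$ be timelike, let $s_1<0<s_2$, and let $A\in\mathcal P$. For every $\varepsilon>0$ there is an $\varepsilon$-attainable process that vanishes off $A$ and takes values in $\{s_1\lambda,s_2\lambda\}$ on $A$.*

*Proof.* Let $s$ be a $1$-periodic step function with values $s_1,s_2$ and mean zero. Given $\epsilon>0$, choose the following objects in order.

- An elementary process $\chi$ with $\|\chi-1_A\|\le\epsilon$.
- A smooth $1$-periodic $\psi$ with $|\psi'|\le\max|s_i|$ and $\int_0^1|\psi'-s|^2<\epsilon^2$.
- An odd $\varphi\in C_c^\infty(\mathbb R)$ with $\mathbb E\varphi(G)^2=1$ and $\|\chi\|_\infty\|\varphi(G)\|_{L^{1+\alpha}}\le\epsilon$, where $G\sim N(0,1)$. Since $1+\alpha<2$, it suffices that $\varphi$ have small support.
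- An integer $n$ with $\|\dot\chi\|\,\|\psi\|_\infty\le n\epsilon$ and
$$
\int_0^T\sup_x\mathbb E\big|(\psi'-s)\big(x+n\tau\cdot(B_T-B_t)\big)\big|^2dt\le T\epsilon^2.\tag{6.1}
$$

The last choice is possible because $\tau\ne0$, and Gaussian densities wrapped on the circle tend uniformly to $1$ as the variance grows.

We now let an integer $k$ tend to infinity. Below, $C$ does not depend on $k$, and $o(1)$ refers to this limit. The constants in $O(\epsilon)$ depend only on $T,\lambda,s_1,s_2$.

*Step 1: the phase.* For $0\le i<k$, put $t_i=iT/k$, $t_i'=t_i+T/k^2$ and $I_i=[t_i,t_i']$. Let $I=\bigcup_iI_i$, a set of measure $T/k$. With $W^1$ the first coordinate of $W$, define
$$
\theta_i=\Big(\frac{-Q(\lambda)T}{k}\Big)^{1/2}\varphi\Big(\frac{k}{\sqrt T}\big(W^1_{t_i'}-W^1_{t_i}\big)\Big)=\int_{I_i}\sigma_r\,dW_r,
$$
and put $\sigma=0$ off $I$. The Clark–Ocone formula gives $|\sigma|^2\le Ck1_I$.

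The variables $\int_{I_i}|\sigma|^2dr$ are independent, are bounded by $C/k$, and have mean $(|\tau|^2-|\zeta|^2)T/k$. Moreover, $\int_0^T|\sigma|\,dr\le Ck^{-1/2}$. Hence the process $\varrho=|\tau|^2-|\zeta+\sigma|^2$ satisfies
$$
|\varrho|\le C(1+k1_I),\qquad\int_a^b\varrho_r\,dr\to0\ \text{ in }L^2(\Omega)\ \text{ for all }a<b.\tag{6.2}
$$
Set
$$
X_t=\int_0^t(\zeta+\sigma_r)\,dW_r+\tau\cdot(B_T-B_t).
$$
This is an Itô process with zero drift and integrand $(\zeta+\sigma,\tau)$. It satisfies $\mathbb E|X_t-X_r|^2\le C(|t-r|+1/k)$.

*Step 2: the oscillation.* The Itô process $\chi\psi(nX)/n$ vanishes at $T$ and has norm $O(\epsilon)$. Its integrand is $\chi\psi'(nX)(\zeta+\sigma,\tau)$, and its drift is
$$
F=-\frac1n\dot\chi\,\psi(nX)+\Psi\varrho,\qquad\Psi=\frac n2\chi\psi''(nX).
$$
The integrals $\int_t^T\Psi\varrho\,dr$ are uniformly bounded, and they tend to $0$ in $L^2(\Omega)$. To see the latter, freeze $\Psi$ on a fixed grid of mesh $\delta$. By Minkowski's inequality and (6.2), the resulting error is at most $C(\delta+1/k)^{1/2}$ in $L^2(\Omega)$. The frozen integral tends to $0$ by (6.2), and $\delta$ is arbitrary.

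Subtract the Itô process with terminal value $0$, drift $F$ and $V=0$. By (2.1), we obtain an Itô process $U'$, with $U'_T=0$ and zero drift, such that
$$
\|U'\|+\big\|p^{U'}-\chi\psi'(nX)\lambda-(\chi\psi'(nX)\sigma,0)\big\|=O(\epsilon)+o(1).\tag{6.3}
$$
Let $\eta=\sum_i\eta_i1_{I_i}$, where
$$
\eta_i=\chi_{t_i}\,\psi'\big(nX_{t_i}-n\tau\cdot(B_{t_i'}-B_{t_i})\big).
$$
For large $k$, the variable $\eta_i$ is $\mathcal F_{t_i,t_i'}$-measurable, because $\chi$ is elementary. On $I_i$ we have $\mathbb E|\chi_t\psi'(nX_t)-\eta_i|^2\le C/k$. We may therefore replace $\chi\psi'(nX)\sigma$ by $\eta\sigma$ in (6.3).

*Step 3: the correction on $I$.* By Theorem 3.5(b) and the comment after its proof, we can solve
$$
R^i_t=\eta_i\theta_i+\int_t^{t_i'}\gamma(r,J_r)\,d\overleftarrow B_r-\int_t^{t_i'}J_r\,dW_r,\qquad t\in I_i.
$$
This defines $J$ on $I$, and we put $J=0$ elsewhere. Write $\rho_i=R^i_{t_i}$. Lemma 6.1 gives $|R^i|\le Ck^{-1/2}$ and $\sum_i\mathbb E\rho_i^2=O(\epsilon^2)$.

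The $\rho_i$ are orthogonal. Indeed, $\rho_j$ is $\mathcal F_{T,t_i'}$-measurable for $j>i$, while independence of the increments of $W$ and the identity $\mathbb E\theta_i=0$ give
$$
\mathbb E(\rho_i\,|\,\mathcal F_{T,t_i'})=\mathbb E(\rho_i\,|\,\mathcal F_{t_i,t_i'})=0 .
$$
Define
$$
U^i_t=\begin{cases}0,&t>t_i',\\ R^i_t-\eta_i\int_{t_i}^t\sigma_r\,dW_r,&t\in I_i,\\ \mathbb E(\rho_i\,|\,\mathcal G_t),&t<t_i.\end{cases}
$$
This is an Itô process with zero drift. Its integrand is $(J-\eta\sigma,\gamma(\cdot,J))$ on $I_i$, and has the form $(Z^i,0)$ on $[0,t_i]$. Since $\int_0^{t_i}Z^i\,dW=\rho_i-\mathbb E(\rho_i|\mathcal G_0)$,
$$
\Big\|\sum_iZ^i1_{[0,t_i]}\Big\|^2\le\mathbb E\Big(\sum_i\rho_i\Big)^2=O(\epsilon^2).
$$
Also, $\sum_iU^i_t$ differs from $\mathbb E(\sum_{t_i>t}\rho_i\,|\,\mathcal G_t)$ by at most $Ck^{-1/2}$. Hence $U=U'+\sum_iU^i$ satisfies
$$
\|U\|+\big\|p^U-\chi\psi'(nX)\lambda-(J,\gamma(\cdot,J))\big\|+\mathbf m\{J\ne0\}=O(\epsilon)+o(1).
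$$
Finally, let $w=1_A\,s(nX)\lambda$. Conditioning on $W$ and using (6.1), we get $\|w-\chi\psi'(nX)\lambda\|=O(\epsilon)$. It remains to take $\epsilon$ small and $k$ large. $\square$

*Proof of Theorem 3.7.* We first note that if $w$ is $\varepsilon$-attainable, there is $\varepsilon'>0$ such that $w+w'$ is $\varepsilon$-attainable for every $\varepsilon'$-attainable $w'$. Indeed, if $(U,J)$ and $(U',J')$ correspond to $w$ and $w'$, use $U+U'$ and $J1_{\{J'=0\}}+J'$. The left side of (3.3) increases by at most $\varepsilon'+2\|J1_{\{J'\ne0\}}\|$, which is small when $\varepsilon'$ is.

Suppose first that the $w_j$ are constant, and let $S=\{w_1,\dots,w_N\}$. We argue by induction on the order of $0$ in $\operatorname{hull}S$. If $0\in S$, take $w=0$. Otherwise, $0$ is interior to a timelike segment $[q_1,q_2]$ whose endpoints have lower order. Lemma 6.2 gives an $\varepsilon$-attainable $w$ with values $q_1,q_2$ on $A$. For $i=1,2$ in turn, apply the induction hypothesis to $S-q_i$ on $\{w=q_i\}$, with a sufficiently small $\varepsilon'$, and add the resulting process.

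In the general case, split $A$ into finitely many sets on which each $w_j$ oscillates by less than $\varepsilon/(2\sqrt T)$. On each set, freeze $(w_1,\dots,w_N)$ at one of its values. Treating these sets successively gives an $\varepsilon/2$-attainable process. Restoring the true values of the $w_j$ changes it by less than $\varepsilon/2$ in $H^2$. $\square$

## 7. Proofs of Theorems 3.1 and 3.2

The objects of Section 3.3 now depend on $(t,\omega)$. The distance from a given point to $K_y$ is an upper semicontinuous function of $g(t,\omega,\cdot,\cdot)\in C(\mathbb R^{1+d};\mathbb R^l)$, because finitely many timelike segments remain timelike under small perturbations. By Theorem 3.6(b), the condition $h(y,z)\in\overline K_y(z)$ need only be checked at rational $(y,z)$. Therefore $\mathfrak S(t,\omega)$ has a measurable graph.

We call its $\mathcal P$-measurable selections *random selections*. They satisfy $|h-g|\le L$, so they are admissible with common constants. We write $Y^h$ for the solution given by Theorem 3.5(b).

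Let $(h_k)_{k\ge1}$ be a pointwise dense sequence of random selections, and put $h_*=\sum_k2^{-k}h_k$. By Theorem 3.6(b), at each $(t,\omega,y,z)$ some $h_k$ takes a value in the relative interior of $\overline K_y(z)$. Hence so does $(1-\varepsilon)h+\varepsilon h_*$, for every random selection $h$ and every $0<\varepsilon\le1$. A convex set contains the relative interior of its closure. By Theorem 3.6(a), it follows that
$$
\big((1-\varepsilon)h+\varepsilon h_*\big)(t,y,z)\in K_y(z).\tag{7.1}
$$

For $\gamma$ we take the image of $h_*(t,0,z)-h_*(t,0,0)$ under the $1$-Lipschitz map $v\mapsto(1-L/|v|)^+v$. By Theorem 3.6(a), this coefficient has the properties required in Section 3.4. Moreover, every random selection satisfies
$$
|h(t,y,z)-\gamma(t,z)|\le C\big(1+|y|+|g(t,0,0)|\big).\tag{7.2}
$$

Let $\mathcal X$ be the closure in $L^1(\mathbf m)$ of the set of all $Y^h$. These processes and their integrands are bounded in $H^2$. By weak compactness and Section 2.1, every $Y\in\mathcal X$ has a version that is an Itô process with terminal value $\xi$, drift $f(\cdot,Y)$ and a uniquely determined integrand $p(Y)$. For the same reasons, $Y\mapsto p(Y)$ is continuous from $\mathcal X$ to $H^2$ with its weak topology.

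By Theorem 3.5(a), the map $\varepsilon\mapsto Y^{(1-\varepsilon)h+\varepsilon h_*}$ is continuous on $[0,1]$. Thus $\mathcal X$ is connected, and the set $\mathcal X_0$ of solutions associated with the selections in (7.1) is dense in $\mathcal X$.

We measure the failure of $Y\in\mathcal X$ to solve (1.1) by
$$
\mathcal D(Y)=\int\delta(Y)\,d\mathbf m,\qquad\delta(Y)_t=1\wedge\operatorname{dist}\big(p(Y)_t,\Gamma_{Y_t}\big).
$$

**Lemma 7.1.** *For every $Y\in\mathcal X_0$ there is a sequence $Y^n\to Y$ in $\mathcal X$ such that*
$$
\liminf_{n\to\infty}\int|p(Y^n)-p(Y)|\,d\mathbf m\ge\tfrac14\mathcal D(Y).
$$

*Proof.* Write $Y=Y^h$, $p=p(Y)=(Z,V)$ and $\delta=\delta(Y)$. On $\{\delta>0\}$ we have $p_t\in K_{Y_t}\setminus\Gamma_{Y_t}$. By Theorem 3.6(c), there are an integer $N$, points $q_j=(z_j,v_j)$ and maps $\tilde h_j\in\mathfrak S$ such that
$$
p\in\operatorname{hull}\{q_1,\dots,q_N\},\qquad|q_j-p|\ge\delta/2,\qquad\tilde h_j\text{ pins }q_j\text{ at }Y_t .
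$$
These conditions are Borel. The first defines a $\sigma$-compact set of tuples, and the strict inequality in the last can be checked on countably many compact annuli. We may therefore choose all these objects $\mathcal P$-measurably.

Choose $A\subset\{\delta>0\}$ on which $N$ and the $|q_j-p|$ are bounded, with $\int_A\delta\,d\mathbf m\ge\mathcal D(Y)/2$. By repeating points, we may take $N$ constant on $A$. Theorem 3.7 gives partitions $(A_j^n)_j$ of $A$ such that
$$
w^n=(\zeta^n,\tau^n)=\sum_j(q_j-p)1_{A_j^n}
$$
is $1/n$-attainable. Let $U^n$ and $J^n$ be as in (3.3). Define a random selection by $h^n=\tilde h_j$ on $A_j^n$ and $h^n=h$ off $A$.

We claim that the processes $Y+U^n$ are approximate solutions for $(h^n)$. The error in the drift is at most $L|U^n|$. By (3.2) and (3.3), it remains to show that
$$
V+\tau^n+\gamma(\cdot,J^n)-h^n(\cdot,Y,Z+\zeta^n+J^n)\to0\quad\text{in }H^2 .
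$$
By construction, this process vanishes on $\{J^n=0\}$. By (7.2), it is dominated by $C(1+|Y|+|V|+|g(\cdot,0,0)|)$. Since $\mathbf m\{J^n\ne0\}\to0$, the claim follows.

Put $Y^n=Y^{h^n}$ and $p(Y^n)=(Z^n,V^n)$. Theorem 3.5(a) gives $Y^n\to Y$ in $\mathcal X$, and $Q(p(Y^n)-p-p^{U^n})\to0$ in measure. All these integrands are bounded in $H^2$. In addition, $p^{U^n}-w^n$ and $V^n-h^n(\cdot,Y,Z^n)$ tend to $0$ in measure. Consequently,
$$
\sum_j1_{A_j^n}\,\Phi_j(Z^n)\to0\ \text{ in measure},\qquad\text{where }\ \Phi_j(z)=|z-z_j|^2-|\tilde h_j(Y,z)-v_j|^2 .
$$
Each $\Phi_j$ is continuous and positive away from $z_j$. By Theorem 3.6(a), it tends to infinity as $|z|\to\infty$. Thus, for every $\varepsilon>0$, the random variable $\min_j\inf_{|z-z_j|\ge\varepsilon}\Phi_j(z)$ is positive on $A$, and it does not depend on $n$.

It follows that $Z^n-Z-\zeta^n\to0$ in measure on $A$, and hence $p(Y^n)-p-w^n\to0$ in measure on $A$. Since $|w^n|\ge\delta/2$ on $A$, the lemma is proved. $\square$

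*Proof of Theorem 3.1.* The function $Y\mapsto\|p(Y)\|$ is lower semicontinuous on the nonempty complete metric space $\mathcal X$. By Baire's theorem, its points of continuity form a dense $G_\delta$ set $\mathcal R$. Weak convergence together with convergence of norms implies strong convergence. Hence $p(\cdot)$ is norm continuous at each point of $\mathcal R$.

Let $Y\in\mathcal R$, and choose $Y^k\in\mathcal X_0$ with $Y^k\to Y$. By Lemma 7.1, there are $\tilde Y^k\to Y$ in $\mathcal X$ such that
$$
\tfrac14\mathcal D(Y^k)\le\int|p(\tilde Y^k)-p(Y^k)|\,d\mathbf m+\frac1k .
$$
The right side tends to $0$. Since
$$
|\delta(Y^k)-\delta(Y)|\le|p(Y^k)-p(Y)|+L|Y^k-Y|,
$$
we conclude that $\mathcal D(Y)=0$. This means that $p(Y)=(Z,g(\cdot,Y,Z))$. Thus every element of $\mathcal R$ solves (1.1). $\square$

*Proof of Theorem 3.2.* At a given $(t,\omega)$, condition (3.1) holds if and only if the fiber $\overline K_{Y_t}(Z_t)$ is a single point. Indeed, put $p=(Z_t,g(t,Y_t,Z_t))$. Under (3.1), the closed stable set $\{q:Q(q-p)\ge0\}$ contains $\Gamma_{Y_t}$, and hence $\overline K_{Y_t}$. Its fiber over $Z_t$ is a single point. The converse follows from the Lipschitz property in Theorem 3.6(a).

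By Theorem 3.6(b) and measurable selection, every solution of (1.1) equals $Y^h$ for some random selection $h$. If (3.1) holds almost everywhere, then $h(\cdot,Y,Z)=g(\cdot,Y,Z)$ for every random selection. By Theorem 3.5(b), $Y^h=Y$ for all $h$, so the solution is unique.

Suppose that (3.1) fails on a set of positive measure. Then $h_k(\cdot,Y,Z)\ne g(\cdot,Y,Z)$ on a set of positive measure for some $k$. Since an Itô process and its drift determine its integrand, $Y^{h_k}\ne Y$. The connected space $\mathcal X$ thus has more than one point, so it has no isolated points. A dense $G_\delta$ subset of a nonempty Polish space without isolated points has the cardinality of the continuum. This applies to $\mathcal R$, all of whose elements are solutions. $\square$

## 8. Proof of Theorem 3.8

As in [1, 7], martingale representation gives a $\mathcal G$-adapted process $Z^{1,\pi}$ such that
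$$
Y_i^\pi=\Xi_i+f(t_i,Y_i^\pi)\Delta-\int_{t_i}^{t_{i+1}}Z_r^{1,\pi}dW_r,\qquad Z_i^\pi=\frac1\Delta\mathbb E\Big(\int_{t_i}^{t_{i+1}}Z_r^{1,\pi}dr\,\Big|\,\mathcal F_{t_i}\Big).
$$
Put $a_i=\mathbb E|Y_{t_i}-Y_i^\pi|^2$, $b_n=0$, and, for $i<n$,
$$
b_i=\mathbb E\int_{t_i}^{t_{i+1}}|Z_r-Z_r^{1,\pi}|^2dr,\qquad c_i=\mathbb E\int_{t_i}^{t_{i+1}}|g(Z_r)-g(Z_{i+1}^\pi)|^2dr .
$$
Subtract the scheme from (1.1), move the $dW$ integral to the left, and take second moments. Since $\sum_i\int_{t_i}^{t_{i+1}}\mathbb E|Y_r-Y_{t_i}|^2dr\le C\Delta$, we obtain
$$
a_i+b_i\le(1+\Delta)(a_{i+1}+c_i)+C\Delta a_i+r_i,\qquad r_i\ge0,\quad\sum_ir_i\le C\Delta.\tag{8.1}
$$
Jensen's inequality gives $\Delta\,\mathbb E|\bar Z_{i+1}-Z_{i+1}^\pi|^2\le b_{i+1}$ and $e(\pi)\le4\|Z\|^2$. By Theorem 3.2, condition (3.1) holds. From (1.3) and (3.1), respectively,
$$
c_i\le\alpha\big(\sqrt{b_{i+1}}+\sqrt{e_i}\big)^2+L^2\Delta,\qquad c_i\le\big(\sqrt{b_{i+1}}+\sqrt{e_i}\big)^2 .
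$$
For small $\Delta$, the first bound, (8.1) and the discrete Gronwall lemma yield $\max_ia_i+\sum_ib_i\le C(1+a_n)$. Now insert the second bound in (8.1) and sum over $i\ge j$. The terms $b_i$ telescope, and the Cauchy–Schwarz inequality gives
$$
a_j\le a_n+C(1+a_n)\big(\Delta+e(\pi)^{1/2}\big).
$$
Since $\Delta$ and $e(\pi)$ are bounded, this is the stated estimate.

Finally, the linear maps $Z\mapsto\sum_i\bar Z_{i+1}1_{[t_i,t_{i+1})}$ have norm at most one from $H^2$ to $L^2(\mathbf m)$, and they converge to the identity on elementary processes. By density, $e(\pi)\to0$. $\square$
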